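\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cyc}{\operatorname{cyc}}

\begin{document}

\noindent{\Large\textbf{Short proofs on forking and invariant measures in NIP theories}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:} Pillay and Stonestrom showed that, in an NIP theory, a formula which does not fork over $\varnothing$ can be null for every $\varnothing$-invariant global Keisler measure, and that first-order amenability rules this out. We give elementary proofs of both statements, using neither the $(p,q)$-theorem nor the equality of forking and dividing.

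\medskip
\noindent\textbf{Notation:} $T$ is a complete $L$-theory and $\C$ is its monster model. Forking and dividing are over $\varnothing$. Tuples with the same type over $\varnothing$ are called conjugate, written $a\equiv b$. `Invariant' means fixed by $\Aut(\C)$, and `$M$-invariant' means fixed by $\Aut(\C/M)$. `Measure' means global Keisler measure, and $[n]=\{1,\dots,n\}$.}

\section{Introduction}
A formula that forks is null for every invariant measure. The converse is true in stable theories and can fail in simple ones; see \cite{seven}. Pillay and Stonestrom \cite{PS} settled the NIP case: the converse can fail, but it holds if $\varnothing$ is an extension base, or equivalently if the theory is amenable. The purpose of this paper is to simplify both proofs.

The idea of the counterexample, which is to place a circle over each node of the binary tree, belongs to \cite{PS}. The verification there describes the saturated models and their automorphisms, characterizes forking for formulas pulled back from the tree, and applies the theorem of Chernikov and Kaplan \cite{CK} that forking equals dividing. In Section 4 we replace all of this by one observation: a dividing formula misses every circle of finite height which contains none of its parameters. We also put the branches of the tree into the standard model, so that the conjugacies we need come from explicit automorphisms. The only result quoted is that trees are NIP.

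For the amenable case, \cite{PS} gives two proofs, modelled on work of Chernikov and Simon \cite{CS1,CS2}. Both find finitely many non-forking types which between them contain all conjugates of the formula, and then average over the Kim--Pillay Galois group. Both rest on \cite{CK} and on Matou\v{s}ek's $(p,q)$-theorem \cite{Mat}. (See \cite{CJ} for a partial extension beyond NIP.) In Section 3 we keep this outline, and the use of minimal flows from the second proof, but replace each of those two theorems by a short direct argument. We average against a measure supplied by amenability, so no strong types or Galois groups appear. They remain only behind the known equivalence of the two forms of the hypothesis (Fact 2.1), which is used for nothing else.

\section{Preliminaries}
\subsection{Amenability}
Following \cite{HKP}, $T$ is \emph{amenable} if each complete type over $\varnothing$, in a small tuple of variables, extends to an invariant measure. (It is enough to ask this of finite tuples, as one can take an ultralimit over the finite subtuples.) We identify a measure with its unique extension to a regular Borel probability measure on the space of global types; by uniqueness, the extension of an invariant measure is invariant. The empty set is an \emph{extension base} if no complete type over $\varnothing$ forks. The next fact is deduced in \cite{HKP} from \cite{HP}.

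\begin{fact}
An NIP theory is amenable if and only if $\varnothing$ is an extension base.
\end{fact}

\subsection{Morley Sequences}
Let $M$ be a small model. Each type over $M$ has a global $M$-invariant extension, for instance a coheir. If $p$ is a global $M$-invariant type, a \emph{Morley sequence} of $p$ is a sequence with $a_i\models p|Ma_{<i}$ for all $i$. The Morley sequences of a given length are the realizations of one complete type over $M$, and the infinite ones are indiscernible. So, if $T$ is NIP, then for each $L$-formula $\psi(x,y)$ there is a bound, independent of $c$, on the number of times the truth value of $\psi(a_i,c)$ can change along a Morley sequence. We call this \emph{bounded alternation}.

One consequence is Proposition 2.6 of \cite{HP}, whose proof we include.

\begin{fact}
Suppose $T$ is NIP, $p(x)$ is a global $M$-invariant type, and $\psi(x,y)\in L$. Then $D_\psi=\{\tp(c/M):\psi(x,c)\in p\}$ is a Borel subset of $S_y(M)$.
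\end{fact}
\begin{proof}
Let $A_n^+$ (respectively $A_n^-$) be the set of all $\tp(c/M)$ such that, along some Morley sequence $a_0,\dots,a_n$ of $p$, the truth value of $\psi(a_i,c)$ changes at every step and ends as true (respectively false). These sets are projections of closed sets, so they are closed. By appending a realization of $p|Mca_0\dots a_n$ we see that $A_n^+\setminus D_\psi\subseteq A_{n+1}^-$ and $A_n^-\cap D_\psi\subseteq A_{n+1}^+$. Moreover each point of $D_\psi$ lies in $A_0^+$, and so lies in $A_n^+$ for a largest $n$, by bounded alternation. Hence $D_\psi=\bigcup_n(A_n^+\setminus A_{n+1}^-)$.
\end{proof}

\section{Amenable Case}
In this section $T$ is NIP. A non-forking formula does not divide, so the following contains Theorem 3.1 of \cite{PS}.

\begin{theorem}
Suppose that $T$ is amenable, or equivalently that $\varnothing$ is an extension base. If $\phi(x,b)$ does not divide, then $\mu(\phi(x,b))>0$ for some invariant measure $\mu$.
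\end{theorem}

There are three steps. The first is normally obtained from the $(p,q)$-theorem, as in Proposition 25 of \cite{CS1} and Lemma 3.2 of \cite{PS}. We use an ultrafilter instead.

\begin{lemma}
If $\phi(x,b)$ does not divide, then for some $k$ the set of formulas
$$\Sigma(x_1,\dots,x_k)=\{\phi(x_1,b')\vee\dots\vee\phi(x_k,b'):b'\equiv b\}$$
is consistent.
\end{lemma}
\begin{proof}
Let $B$ be the set of conjugates of $b$ in $\C$, and call $Z\subseteq B$ consistent if $\{\phi(x,z):z\in Z\}$ is finitely satisfiable. It suffices to cover $B$ by finitely many consistent sets. If this is impossible, there is an ultrafilter $\U$ on $B$ with no consistent member.

Write $(\U y)P(y)$ for $\{y\in B:P(y)\}\in\U$, and say that a property $P$ of tuples $\bar y\in B^n$ holds \emph{almost always} if $(\U y_1)\cdots(\U y_n)P(\bar y)$. This notion commutes with negation and finite conjunction, and is unaffected by inserting dummy variables. So the $L$-formulas which hold almost always make up the type of an indiscernible sequence of conjugates of $b$. As $\phi(x,b)$ does not divide, it follows that, for each $n$, the formula $\exists x\bigwedge_{i\in[n]}\phi(x,y_i)$ holds almost always.

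Fix $n$. For $S\subseteq[n]$ and $\bar y\in B^n$, choose $a_S(\bar y)\in\C^x$, depending only on $(y_i)_{i\in S}$, which realizes $\bigwedge_{i\in S}\phi(x,y_i)$ whenever that formula has a realization. For $j\in S$, then, $\phi(a_S(\bar y),y_j)$ holds almost always. We claim that for $j\notin S$ it fails almost always. Otherwise we can fix $y_1,\dots,y_{j-1}$ so that
$$Z=\{y_j\in B:(\U y_{j+1})\cdots(\U y_n)\ \phi(a_S(\bar y),y_j)\}$$
belongs to $\U$. Given finitely many $y_j\in Z$, a single choice of $y_{j+1},\dots,y_n$ makes $\phi(a_S(\bar y),y_j)$ true for all of them, and $a_S(\bar y)$ does not depend on $y_j$. So $Z$ is consistent, contrary to the choice of $\U$. This proves the claim.

Thus some $\bar y\in B^n$ satisfies $\phi(a_S(\bar y),y_j)\Leftrightarrow j\in S$ for all $S\subseteq[n]$ and $j\in[n]$. Since $n$ was arbitrary, this contradicts NIP.
\end{proof}

The second step is known as a consequence of \cite{CK}; see Section 2.2 of \cite{CS2}. We prove it by showing directly that minimal flows are points. Maximizing an alternation is a standard device, seen already in Fact 2.2; Boxall, Kestner and Rakotonarivo \cite{BKR} use it for the related result that dividing and quasi-dividing over models agree for NIP formulas.

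\begin{lemma}
Let $M$ be a small model. Every non-empty closed $M$-invariant subset of $S_x(\C)$ contains an $M$-invariant type.
\end{lemma}
\begin{proof}
By Zorn's lemma, pass to a minimal non-empty closed $M$-invariant subset $Y$. It is enough to show that $Y$ is a single point, that is, that the types in $Y$ agree on any given formula $\psi(x,c)$.

Let $q(y)$ be a global $M$-invariant extension of $\tp(c/M)$. By bounded alternation, we can choose $r\in Y$ and a Morley sequence $\bar c=(c_0,\dots,c_n)$ of $q$ such that the truth value of $\psi(x,c_i)$ in $r$ changes at every step, with $n$ maximal among all such choices of $r$ and $\bar c$. Replacing $\psi$ by $\neg\psi$ if necessary, assume $\psi(x,c_n)\in r$. Let $\theta(x,\bar c)\in r$ be the conjunction recording these $n+1$ truth values.

The types containing some $\Aut(\C/M)$-translate of $\theta(x,\bar c)$ form an open $M$-invariant set. It meets $Y$, so by minimality it contains $Y$. By compactness, finitely many translates $\theta(x,\bar c^{\,1}),\dots,\theta(x,\bar c^{\,l})$ cover $Y$. Let $c'\models q|M\bar c^{\,1}\dots\bar c^{\,l}$. Each $(\bar c^{\,j},c')$ is a Morley sequence of $q$, so by maximality of $n$ every type in $Y$ contains $\psi(x,c')$. Since $\tp(c'/M)=\tp(c/M)$ and $Y$ is $M$-invariant, every type in $Y$ contains $\psi(x,c)$.
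\end{proof}

The third step is the averaging construction of \cite{HP}, with Haar measure replaced by an invariant measure on the conjugates of a model. It is the only place where amenability is needed.

\begin{lemma}
Suppose $T$ is amenable and $p(x)$ is a global type invariant over a small model $M$. Then there is an invariant measure $\mu$ such that $\mu(\theta)=1$ whenever $\theta\in\sigma p$ for all $\sigma\in\Aut(\C)$.
\end{lemma}
\begin{proof}
Let $m$ enumerate $M$, let $X$ be the space of global types $s(z)$ extending $\tp(m)$, and let $\nu$ be an invariant measure on $X$. For $s\in X$ and a finite tuple $c$, pick $\sigma\in\Aut(\C)$ with $\sigma(m)\models s|c$. The type $\tp(\sigma^{-1}(c)/M)$ does not depend on the choice of $\sigma$, and is a continuous function of $s$, because it contains $\chi(y,m)$ exactly when $\chi(c,z)\in s$. Define $p_s$ by
$$\psi(x,c)\in p_s\iff\psi(x,c)\in\sigma p\iff\tp(\sigma^{-1}(c)/M)\in D_\psi.$$
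Over each finite set $p_s$ agrees with some $\sigma p$, so it is a complete global type, and it contains every $\theta$ as in the statement. The definition also gives $p_{\tau s}=\tau p_s$ for $\tau\in\Aut(\C)$. By Fact 2.2 the set $\{s:\psi(x,c)\in p_s\}$ is Borel. So $\mu(\psi(x,c))=\nu(\{s:\psi(x,c)\in p_s\})$ defines the required measure.
\end{proof}

\begin{proof}[Proof of Theorem 3.1]
By Fact 2.1 we may assume $T$ is amenable. Take $\Sigma(x_1,\dots,x_k)$ from Lemma 3.2. The global types extending $\Sigma$ form a non-empty closed invariant set, so by Lemma 3.3 one of them, $p$, is invariant over a small model. Every $\sigma p$ extends $\Sigma$, so Lemma 3.4 gives an invariant measure under which $\phi(x_1,b)\vee\dots\vee\phi(x_k,b)$ has measure $1$. One of its $k$ marginals gives $\phi(x,b)$ measure at least $1/k$.
\end{proof}

\section{Counterexample}
We now prove the other half of the result of \cite{PS}. Nothing from Sections 2 and 3 is used.

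\begin{theorem}
There is an NIP theory with a formula which does not fork but is null for every invariant measure.
\end{theorem}

\subsection{The Structure}
Let $2^{\leqslant\omega}$ be the set of finite and infinite binary sequences, with the initial segment order $\sqsubseteq$. Let $N=2^{\leqslant\omega}\times(0,1]$, equipped with two relations:
\begin{itemize}
\item the preorder given by $(s,u)\preccurlyeq(t,v)$ if and only if $s\sqsubseteq t$;
\item the ternary relation $\cyc$, which is the usual circular order on each $\{s\}\times(0,1]$ and holds of no other triples.
\end{itemize}
Put $T=\mathrm{Th}(N)$, with $N\prec\C$.

To see that $T$ is NIP, set $(s,u)\leqslant(t,v)$ if $s\sqsubsetneq t$, or if $s=t$ and $u\leqslant v$. Then $(N,\leqslant)$ is a meet-tree. We have $x\preccurlyeq y$ if and only if every element $\leqslant$-comparable with $y$ is $\leqslant$-comparable with $x$, and $\cyc$ is definable from $\preccurlyeq$ and $\leqslant$. So $N$ is a reduct of a tree. The theory of any tree is NIP \cite{Par}, and even dp-minimal \cite[Proposition 4.7]{Sim}, so the same is true of $T$.

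Call the classes of the equivalence relation $x\preccurlyeq y\preccurlyeq x$ in $\C$ \emph{circles}. As in $N$, the relation $\cyc$ holds only within a circle, and whether $x\preccurlyeq y$ depends only on the circles of $x$ and $y$. For $s\in2^{<\omega}$, let $C_s$ be the circle of $(s,1)$. The circles with exactly $n$ circles strictly below them are the $C_s$ with $|s|=n$, since this is a first-order statement true in $N$. So each $C_s$ has finite orbit under $\Aut(\C)$.

\subsection{Forking and Measure}
For $f\in2^\omega$ let $b_f=(f,1)\in N$. We show that each formula $x\preccurlyeq b_f$ is as in Theorem 4.1.

\begin{lemma}
The formula $x\preccurlyeq b_f$ does not fork.
\end{lemma}
\begin{proof}
We claim that, if $\psi(x,d)$ divides and no entry of $d$ lies in $C_s$, then $\psi(x,d)$ has no realization in $C_s$. Let $(d_i)_{i\in\omega}$ be an indiscernible sequence witnessing the dividing, and choose $\sigma_i\in\Aut(\C)$ with $\sigma_i(d)=d_i$. As $C_s$ has finite orbit, we may pass to a subsequence and assume that $\sigma_i(C_s)=\sigma_0(C_s)$ for all $i$. Let $\tau_i$ be the permutation of $\C$ which agrees with $\sigma_0$ on $C_s$ and with $\sigma_i$ elsewhere. It permutes the circles as $\sigma_i$ does, so it preserves $\preccurlyeq$, and on each circle it agrees with an automorphism, so it preserves $\cyc$. Thus $\tau_i$ is an automorphism, and $\tau_i(d)=d_i$. If $a\in C_s$ realized $\psi(x,d)$, then $\sigma_0(a)=\tau_i(a)$ would realize $\psi(x,d_i)$ for every $i$, which is impossible. This proves the claim.

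Now take finitely many dividing formulas. Their parameters lie in finitely many circles, so there is a finite $s\sqsubseteq f$ such that $C_s$ contains none of them. The points of $C_s$ realize $x\preccurlyeq b_f$ and, by the claim, realize none of these formulas. So $x\preccurlyeq b_f$ does not imply their disjunction.
\end{proof}

\begin{lemma}
The formula $x\preccurlyeq b_f$ is null for every invariant measure $\mu$.
\end{lemma}
\begin{proof}
Fix $s\in2^{<\omega}$, and consider the arcs $\cyc(a,x,a')\vee x=a'$, for distinct $a,a'\in C_s\cap N$. Any such pair $(a,a')$ is carried to any other by an orientation-preserving homeomorphism of the circle $C_s\cap N$, which extends by the identity to an automorphism of $N$. So all these arcs have the same measure $t$. But $C_s$ can be partitioned into two of them, and also into three, so $\mu(C_s)=2t=3t=0$.

Adding an element of $2^\omega$ coordinatewise modulo $2$ is an automorphism of $2^{\leqslant\omega}$, and induces one of $N$. So the $b_g$, for $g\in2^\omega$, are all conjugate, and the formulas $x\preccurlyeq b_g$ all have the same measure. For $g\neq h$, the formula $x\preccurlyeq b_g\wedge x\preccurlyeq b_h$ defines the union of the finitely many $C_s$ with $s\sqsubseteq g$ and $s\sqsubseteq h$, so it is null. Infinitely many sets of equal measure with pairwise null intersections must all be null.
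\end{proof}

Together, Lemmas 4.2 and 4.3 prove Theorem 4.1.

\end{document}
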